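# Ehrhart's problem in several parameters: the curve dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhart conjectured that the number of solutions of a linear Diophantine system is a piecewise quasi-polynomial function of its parameters. This is true for one parameter and false for two. We locate the boundary. Along the integer points of any algebraic curve, lattice point counts have an explicit closed form, and all first-order definable counts have rational generating functions. Both properties fail on every parameter set that does not lie on a curve. For parameters given by the powers of an integer matrix, the same condition separates decidability from undecidability.

## 1. Introduction

Let $t=(t_1,\dots,t_r)$ be integer parameters. A *formula* is built from inequalities
$$c_1(t)x_1+\dots+c_k(t)x_k+c_0(t)\ge0,\qquad c_i\in\mathbb Z[t],$$
using Boolean connectives and quantifiers over the integer variables $x_i$, but not over $t$. It defines sets $S(t)\subseteq\mathbb Z^d$. Its *count* $f(t)$ is $|S(t)|$ if this is finite, and $0$ otherwise.

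A *polytope count* is the count of a conjunction of inequalities that defines a bounded polyhedron for every $t$. On $\mathbb N^r$, a polytope count can be put in Ehrhart's form $\#\{x\ge0:A(t)x=b(t)\}$ with $A,b$ of degree at most one. To do so, translate, add slack variables, and name the products $t_ix_j$ by new variables.

A *curve* is an algebraic set of dimension at most one. An *LRS* is a sequence with a rational generating function.

### Previous results

For $r=1$, Chen, Li and Sam [CLS] proved that polytope counts are eventually quasi-polynomial. Bogart, Goodrick and Woods [BGW] extended this to all counts, and showed that nonemptiness of $S(t)$ is eventually periodic. It is decidable whether a one-parameter sentence holds for some $t$ [BGW, MS].

For $r\ge2$, Ehrhart's conjecture [CLS, Conjecture 1.2] predicts quasi-polynomiality on finitely many polyhedral regions. It is false, since $\gcd(t_1,t_2)$ is a count [BGW]. Two-parameter counts can be NP-hard [BGNW], and two specially chosen multipliers can define a segment of multiplication [GP].

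Between these cases we know only of results on individual families. Examples are Frobenius numbers of certain Fibonacci triples [MRR], certain Dedekind sums of Fibonacci numbers [HN], and certain equations with Fibonacci coefficients [C+]. A related but different setting is multiplication by one fixed algebraic irrational, which is decidable exactly in the quadratic case [H, HNP].

### New results

A *polynomial sequence* is $a(n)=p(n)$ with $p\in\mathbb Z[n]^r$. A *Pell sequence* is a sequence $a(n)=p(\varepsilon^n)\in\mathbb Z^r$, where $\varepsilon>1$ is a unit of norm $1$ in a real quadratic field $K$ and $p\in K[z,z^{-1}]^r$. The Fibonacci pairs $(F_n,F_{n+1})$ form two Pell sequences, one for each parity of $n$.

By Siegel's theorem, the integer points of a curve consist of a finite set and finitely many sequences of these two kinds (Lemma 1). The results above cover the first kind. Our first theorem covers the second.

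**Theorem A.** *Fix a formula and a Pell sequence $a(n)$ with unit $\varepsilon$.*

1. *The count $f(a(n))$ is an LRS.*
2. *If the formula is quantifier-free, there are $D\ge1$ and $P_0,\dots,P_{D-1}\in\mathbb R[X,Y,Y^{-1}]$ such that, for all large $n$,*
$$f(a(n))=P_{n\bmod D}\big(n,\varepsilon^{n/2}\big).$$
3. *The set of $n$ with $S(a(n))\neq\emptyset$ is eventually periodic and can be computed. For large $n$ in this set, one can choose a point of $S(a(n))$ whose coordinates are Laurent polynomials in $\varepsilon^{n/2}$ on residue classes.*

Both $n$ and $\varepsilon^{n/2}$ are needed. For the square root, note that $\gcd(F_{4n},F_{4n+1}-1)=F_{2n}$. For the factor $n$, let $U_0=0$, $U_1=1$, $U_{n+1}=4U_n-U_{n-1}$ and $(a,b)=(U_n,U_{n+1})$. Dedekind reciprocity gives
$$\#\{(x,y,z):1\le z\le x<b,\ y\ge1,\ by\le ax\}=\frac{ab(2b-3)}6-\frac{b(b-1)}4-\frac{nb}{12}.$$

As an application, take a numerical semigroup whose generators are finitely many fixed polynomials in $F_n,F_{n+1}$. Its Frobenius number is eventually a Laurent polynomial in $((1+\sqrt5)/2)^{n/2}$ on residue classes, and its number of gaps is an LRS.

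The second theorem shows that there is nothing beyond curves.

**Theorem B.**

1. *For any sequence $a:\mathbb N\to\mathbb Z^r$, the following are equivalent.*
   - *(i) $f(a(n))$ is an LRS for every polytope count $f$.*
   - *(ii) $f(a(n))$ is an LRS for every count $f$.*
   - *(iii) For some $D$, each subsequence $a(Dk+i)$ eventually agrees either with a Pell sequence or with $p(u_k)$, where $p\in\mathbb Q[\tau]^r$ and $u$ is an LRS of nonnegative integers.*
2. *Let $\Omega\subseteq\mathbb Z^r$ be any set. Call $f$ piecewise polynomial on $\Omega$ if it is polynomial on each piece of some finite partition of $\Omega$. Every polytope count is piecewise polynomial on $\Omega$ if and only if $\Omega$ lies in a finite union of curves isomorphic to the affine line.*

Part 2 gives the exact range of Ehrhart's conjecture when pieces of any shape are allowed. Interlacing the sequences of Lemma 1, part 1 gives the dichotomy of the title.

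**Corollary.** *A set of parameters can be covered by a sequence along which all counts have rational generating functions if and only if it lies on a curve.*

**Theorem C.** *Fix a square integer matrix $M$, and take the entries of $M^n$ as parameters. The following are equivalent.*

1. *The matrices $M^n$ lie on a curve.*
2. *Some power of $M$ has all its eigenvalues in $\{0,1\}$, or is diagonalizable with nonzero eigenvalues that are powers of one integer or of one real quadratic unit.*
3. *Every count $f(M^n)$ is an LRS.*
4. *There is an algorithm deciding whether a given sentence holds at $M^n$ for some $n$.*

*If these fail and no power of $M$ is diagonalizable over $\mathbb R$, it is already undecidable whether a given system of linear inequalities has an integer solution for some $n$.*

Thus solvability of a linear Diophantine system for some $n$ is decidable with coefficients in $\mathbb Z[n]$, in $\mathbb Z[2^n]$, or in $\mathbb Z[F_n,F_{n+1}]$. It is undecidable with coefficients in $\mathbb Z[n,2^n]$, or with coefficients polynomial in three consecutive Tribonacci numbers.

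**Sources of ideas.** Section 3 combines the base-$n$ method of [CLS] with Frougny's automata for Pisot bases [Fr] and a repeated form of the folding in [FS]. Section 4 is modelled on the counting of periodic points of toral automorphisms. In Section 6, the choice $n=k\ell$ follows [CKLRS], and coding by records follows [HT]. The use of an irrational rotation of magnitudes is inspired by [HS].

## 2. Two standard lemmas

**Lemma 1.** *Let $C$ be an irreducible affine curve with infinitely many integer points, and let $\widetilde C$ be its normalization. Every element of $\mathbb Q[\widetilde C]$ has a positive integer multiple that takes integer values at the smooth integer points of $C$. Moreover, one of the following holds.*

- *(a) $\mathbb Q[\widetilde C]=\mathbb Q[\tau]$, with $\tau$ an integer at those points.*
- *(b) $K[\widetilde C]=K[z,z^{-1}]$ for a real quadratic field $K$. The values of $z$ at those points lie in finitely many cosets $z_0\varepsilon^{\mathbb Z}$, where $\varepsilon>1$ is a unit of norm $1$.*

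*Up to a finite set, $C\cap\mathbb Z^r$ is a finite union of polynomial sequences in case (a), and of Pell sequences in case (b).*

*Proof.* The curve is defined over $\mathbb Q$, since its rational points are dense. For a number field $K$, each $h\in K[\widetilde C]$ satisfies a monic equation over $K[C]$. So a fixed multiple of $h$ is an algebraic integer at every smooth integer point.

Siegel's theorem says that $\widetilde C$ has genus $0$ and at most two points at infinity. It has rational points, so it is open in $\mathbb P^1_{\mathbb Q}$. One point at infinity gives (a). The coordinates are then polynomials in $\tau$, and their integrality is a periodic condition on $\tau\in\mathbb Z$.

Suppose there are two points at infinity, with field of definition $K$ of degree at most $2$. Then $K[\widetilde C]=K[z,z^{-1}]$. Both $z$ and $1/z$ have bounded denominators, so the values of $z$ lie in finitely many cosets of the unit group. That group must be infinite. So $K$ is real quadratic, and conjugation exchanges the two points.

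The product of $z$ and its conjugate function is therefore a constant. A $K$-point is rational exactly when its $z$-coordinate has that constant as norm. So every $z_0\varepsilon^n$ gives a rational point. Its integrality is periodic in $n$, because $\varepsilon$ has finite order modulo any nonzero ideal.

In both cases, split $\mathbb Z$ into one-sided progressions. ∎

Put $H=2+\sum t_i^2$. The next lemma is a form of [BGNW, Lemma 3.3].

**Lemma 2.** *For a formula $\phi(x,y)$, with $y$ a single variable, one can compute $\kappa$ such that $\exists y\,\phi$, when true, has a witness with $|y|\le H^\kappa(1+\|x\|_\infty)$.*

*Proof.* This is Cooper's elimination. We claim that, for fixed $t$, every formula is equivalent to a Boolean combination of conditions $\lambda(x)\ge c$ and $\lambda(x)\equiv c\pmod D$. Here there are at most $\kappa$ distinct integer linear forms $\lambda$. Their coefficients, the constants $c$, and $D$ are at most $H^\kappa$ in absolute value, and $\kappa$ is computable from the formula alone. Boolean operations preserve this.

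To eliminate $y$, let $e$ be the product of the absolute values of its nonzero coefficients in these forms. Scale the conditions so that $y$ occurs only through $\pm z$, where $z=ey$, and add $z\equiv0\pmod e$. The thresholds of the inequalities cut the $z$-axis into intervals, on each of which the truth value has period $De$. So if there is a witness, there is one within $De+1$ of a threshold or of $0$. This gives the stated bound.

Substituting all these candidates eliminates $y$. Each new linear form is a signed sum of at most two scaled old ones, so the claim is preserved. ∎

Apply the lemma to "$y$ is the largest norm of a point of $S(t)$". It shows that a finite $S(t)$ lies in a box of size $H^\kappa$. Within that box, all quantifiers can be bounded by powers of $H$, working from the outside in. Finiteness of $S(t)$ is itself expressed by a sentence.

## 3. An automaton for Pell parameters

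Let $O=\mathbb Z[\varepsilon]$ and $T=\varepsilon+\varepsilon^{-1}\ge3$. A prime denotes conjugation, so $\varepsilon'=\varepsilon^{-1}$. Fix the parity of $n$, and put $m=\lfloor n/2\rfloor\ge1$ and $q=\varepsilon^{2m}$. After multiplying each inequality by a positive integer, its coefficients are fixed elements of $O[q,q^{-1}]$.

**Digits.** Define
$$W_i=\frac{\varepsilon^i+\varepsilon^{-1-i}}{1+\varepsilon^{-1}}.$$
Then $W_{-1}=W_0=1$, $W_{i+1}=TW_i-W_{i-1}$ and $W_{-1-i}=W_i$. Let $\mathcal G$ be the graph on $\{0,1\}$ with the following labelled edges.

| | to $0$ | to $1$ |
|---|---|---|
| from $0$ | $0,\dots,T-2$ | $T-1$ |
| from $1$ | $0,\dots,T-3$ | $T-2$ |

Send a walk with successive labels $d_{L-1},\dots,d_0$ to $\sum d_iW_i$. The walks of length $L$ from $0$ to $0$ then correspond bijectively to the integers in $[0,W_L)$. Those from $1$ to $0$ correspond to the integers in $[0,W_L-W_{L-1})$. Both statements follow by induction from
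$$W_{L+1}=(T-1)W_L+(W_L-W_{L-1}),\qquad W_{L+1}-W_L=(T-2)W_L+(W_L-W_{L-1}).$$
In particular $W_L\ge2^L$. Variables bounded by powers of $H$ can therefore be translated into $[0,W_{2Jm})$, for a fixed computable $J$.

**Folding.** For such an $x$, extend its digits by $d_{-1-i}=d_i$. For $-J\le h<J$, its $h$-th *track* is $(d_{2mh+p})_{0\le p<m}$. The tracks cut the digit string into $2J$ blocks, with every second block reversed. We have
$$(1+\varepsilon^{-1})x=\sum_{h,p}d_{2mh+p}\,\big(q^h\varepsilon^p+q^{-h}\varepsilon^{-1-p}\big).\tag{1}$$
Stack the tracks of all variables. A tuple then has a unique *code* $w_{m-1}\cdots w_0$, a word of length $m$ over a fixed alphabet $\{0,\dots,T-1\}^N$.

**Lemma 3.** *For a quantifier-free formula one can compute a finite labelled directed graph $\mathcal A$ and a set $\mathcal B$ of pairs of vertices, both independent of $m$, with the following property. Solutions with coordinates in $[0,W_{2Jm})$ correspond bijectively, through their codes, to walks of length $m$ whose pair of endpoints is in $\mathcal B$.*

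*Proof.* By (1), the left side of an inequality, multiplied by $1+\varepsilon^{-1}$, equals
$$\sum_k q^k\Big(\sum_{p=0}^{m-1}\alpha_k(w_p)\varepsilon^p+\gamma_k+\sum_{p=0}^{m-1}\beta_k(w_p)\varepsilon^{-1-p}\Big).\tag{2}$$
Here $k$ runs over a fixed finite interval, $\gamma_k\in O$, and $\alpha_k,\beta_k$ are $O$-linear forms. None of these depends on $m$.

Since $q=\varepsilon^{2m}$, the exponents of $\varepsilon$ in (2) fill an interval. Evaluate (2) from the top by Horner's rule $c\mapsto\varepsilon c+e$, starting from $c=0$. For each $k$, in decreasing order:

1. sweep through $e=\alpha_k(w_p)$ with $p$ decreasing;
2. add $\gamma_k$;
3. sweep through $e=\beta_k(w_p)$ with $p$ increasing.

Let $E$ bound all $|\alpha_k(w)|+|\gamma_k|$ and all $|\beta_k(w)|$, in both real embeddings. Put $B=E/(1-\varepsilon^{-1})$. Throughout the evaluation $|c'|\le B$. Also, the unread terms, divided by the current power of $\varepsilon$, have sum at most $B$ in absolute value. So once $|c|>B$, the sign of (2) is the sign of $c$.

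The sign is therefore computed by a finite *carry machine*. Its states are the $c\in O$ with $|c|,|c'|\le B$, and two absorbing states $+$ and $-$. It replaces $c$ by its sign as soon as $|c|>B$. Horner steps preserve $|c'|\le B$, since $B/\varepsilon+E=B$.

Now run all tracks and all sweeps in parallel. A vertex of $\mathcal A$ consists of a vertex of $\mathcal G$ for each track and a carry state for each sweep of each inequality. There is an edge $s\to\tilde s$ labelled $w$ when every component makes its transition on $w$:

- from $s$ to $\tilde s$, for tracks with $h\ge0$ and for $\alpha$-sweeps;
- from $\tilde s$ to $s$, for tracks with $h<0$ and for $\beta$-sweeps.

The set $\mathcal B$ imposes three conditions. The tracks of each variable must join into one walk from $0$ to $0$. The sweeps of each inequality must join into one evaluation starting at $0$, with the $\gamma_k$ added at the joins. The resulting signs must satisfy the formula.

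These conditions involve only the two endpoints. A solution determines all components of its walk, which gives the bijection. ∎

**Proof of Theorem A(1) and A(3).** By Lemma 3, the codes of the solutions of a quantifier-free formula form a regular language. Negation is complementation within the regular language of all codes. A bounded existential quantifier erases tracks. By Lemma 2, the points of the finite sets $S(a(n))$ are therefore coded, after translation, by a computable regular language. The number of its words of length $m$ is an LRS. This proves (1).

For (3), replace $S$ by its set of points of least norm, which is finite. The lengths of the words in a regular language form a computable, eventually periodic set.

Suppose the language is accepted by an automaton with $s$ states. An accepted word of length at least $s$ factors as $uvw$, with $1\le|v|\le s$ and all $uv^iw$ accepted. These words supply every larger length in the same class modulo $s!$. Along them, summing a geometric series gives $\sum_pw_p\varepsilon^{\pm p}=b_\pm+c_\pm\varepsilon^{\pm m}$ with constant vectors $b_\pm,c_\pm$. By (1), the coded point is a Laurent polynomial in $\varepsilon^m$. ∎

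## 4. The spectrum of the automaton

Let $A$ be the adjacency matrix of $\mathcal A$. We find its eigenvalues by counting closed walks, always with a marked starting point. The ring $O_k=O/(\varepsilon^k-1)$ has order $\varepsilon^k+\varepsilon^{-k}-2$.

**Lemma 4.** *Give a closed walk in $\mathcal G$ with labels $d_{k-1},\dots,d_0$ the value $\sum d_p\varepsilon^p\in O_k$. Then $0$ is the value of exactly three closed walks of length $k$, and every other element is the value of exactly one.*

*Proof.* The adjacency matrix of $\mathcal G$ has trace $T$ and determinant $1$. So there are $\varepsilon^k+\varepsilon^{-k}=|O_k|+2$ closed walks. Since $T-2=\varepsilon^{-1}(\varepsilon-1)^2$, the constant word with digit $T-2$ has value $0$. Repeating the loop labelled $0$, or either loop labelled $T-2$, gives three walks of value $0$. It remains to show that every value occurs.

Index vectors in $\mathbb Z^k$ cyclically. The constant vector $T-2$ and the vectors $\rho_i=Te_i-e_{i-1}-e_{i+1}$ have value $0$ and positive sum. Every element of $O_k$ thus has a nonnegative representative. Choose one with least sum. Then:

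- every digit is at most $T-1$, or we could subtract some $\rho_i$;
- some digit is at most $T-3$, or we could subtract the constant vector;
- no cyclic interval $I$ reads $T-1,T-2,\dots,T-2,T-1$, with zero or more middle terms, or we could subtract $\sum_{i\in I}\rho_i$.

Start at vertex $0$ just after a digit that is at most $T-3$, and read once around the cycle. By the first and third properties, the walk never gets stuck. Its last digit returns it to $0$. ∎

**Lemma 5.** *Every nonzero eigenvalue of $A$ has the form $\zeta\varepsilon^j$, with $\zeta$ a root of unity and $j\in\mathbb Z$.*

*Proof.* Fix a word $w$ of length $k$ and put $y=\sum w_p\varepsilon^p\in O^N$. The number of closed walks with label $w$ is a product over the components of $\mathcal A$.

An $\alpha$-sweep has two closed runs at the absorbing states. Any other closed run starts at a state $c$ with $c=\varepsilon^kc+\alpha(y)$. This equation has one solution in $O$ if $\alpha(y)=0$ in $O_k$, and none otherwise. A solution does give a closed run. Indeed, along its periodic Horner orbit, the maxima $\mu$ of $|c|$ and $\nu$ of $|c'|$ satisfy $\varepsilon\mu\le\mu+E$ and $\nu\le\nu/\varepsilon+E$. So both are at most $B$.

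A $\beta$-sweep reads the word backwards, so $\alpha(y)$ is replaced by $\varepsilon^{k-1}\beta(y')$. The ideal $(\varepsilon^k-1)$ is stable under conjugation, so the condition becomes $\beta'(y)=0$ in $O_k$.

Likewise, a reversed track has value $\varepsilon^{k-1}y_j'$ in place of $y_j$. This is a permutation of $O_k$ fixing $0$, so it does not change the numbers in Lemma 4.

Write $[\cdot]$ for an indicator, and let $\lambda$ run through the forms $\alpha$ and $\beta'$ of all sweeps. Summing over words gives
$$\operatorname{tr}A^k=\sum_{y\in O_k^N}\ \prod_{j=1}^N\big(1+2[y_j=0]\big)\prod_\lambda\big(2+[\lambda(y)=0]\big).$$
Expanded, this is a fixed linear combination of numbers $|\ker(\Lambda:O_k^N\to O_k^s)|$, where each $\Lambda$ is a fixed matrix over $O$.

Put $Q=O^s/\Lambda O^N$. The kernel has order $|O_k|^{N-s}\,|Q/(\varepsilon^k-1)Q|$. Let $Q_0$ be the finite torsion submodule of $Q$. Then $Q/Q_0$ is a lattice in some $K^b$, on which $\varepsilon^k-1$ is injective with cokernel of order $|O_k|^b$. Hence
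$$|\ker\Lambda|=|O_k|^{N-s+b}\,\big|Q_0/(\varepsilon^k-1)Q_0\big|.$$
The exponent is $N-\operatorname{rank}\Lambda\ge0$, and the last factor is periodic in $k$.

So $\operatorname{tr}A^k$ is a linear combination of sequences $(\zeta\varepsilon^j)^k$. Distinct exponential sequences are linearly independent, and the lemma follows. ∎

**Proof of Theorem A(2).** By A(3), finiteness of $S(a(n))$ is eventually periodic. When the set is finite, we may add the box of Lemma 2 to the formula, which remains quantifier-free. By Lemma 3, the count is then $\sum_{(s,\tilde s)\in\mathcal B}(A^m)_{s\tilde s}$. By Lemma 5 and the Jordan form, this is eventually a linear combination of terms $m^i\zeta^m\varepsilon^{jm}$. ∎

## 5. Proof of Theorem B

Let $\mathcal C$ be the $\mathbb Q$-span of the polytope counts. It is a ring, by taking products of polytopes. It contains every $F\in\mathbb Z[t]$, since $\max(F,0)=\#\{x:1\le x\le F\}$. For $F,G\in\mathbb Z[t]$ it also contains
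$$\#\{x:1\le x\le F^2,\ G^2x\le\pm FG\},\tag{3}$$
which equals $\max(\pm F/G,0)$ wherever $F/G$ is an integer.

**Lemma 6.** *Let $F,G\in\mathbb Z[t]$ be positive on $\mathbb Z^r$. There are $g,g_1,g_2,h_1,h_2\in\mathcal C$ with*
$$gg_1=F^2,\qquad gg_2=G^2,\qquad g^2=Fh_1+Gh_2.\tag{4}$$

*Proof.* Let $g=\gcd(F,G)$. It counts the solutions of $Fx=Gy$ with $0\le x\le G-1$, namely $x=jG/g$ for $0\le j<g$. The sum of $x^2$ over these solutions is also a polytope count, and equals $(2gG^2-3G^2+G^2/g)/6$. So $G^2/g\in\mathcal C$, and similarly $F^2/g\in\mathcal C$.

The Dedekind sum $s(F,G)$ satisfies
$$G\,s(F,G)=\frac{F(G-1)(2G-1)}6-\frac12\sum_{x=0}^{G-1}x\Big(\Big\lfloor\frac{Fx}G\Big\rfloor+\Big\lceil\frac{Fx}G\Big\rceil\Big).$$
The right side is in $\mathcal C$, since the floor and ceiling sums count points in three-dimensional polytopes. We have $s(F,G)=s(F/g,G/g)$, so Dedekind reciprocity [RG] reads
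$$12FG\big(s(F,G)+s(G,F)\big)=F^2+G^2+g^2-3FG.$$
This gives the last identity. ∎

If (4) holds among regular functions on an irreducible affine variety, then $\{F=G=0\}=\{g=0\}$. By Krull's principal ideal theorem, this set cannot be nonempty of codimension two.

On the other hand, suppose an irreducible complex affine variety $X$ maps to $\mathbb A^r$ with image of dimension at least two. Then two coordinates, say $t_1,t_2$, are algebraically independent on $X$. The fibres of $(t_1^2,t_2^2)$ over a dense open set are nonempty of codimension two. So there are positive integers $c_1,c_2$ such that
$$F=t_1^2+c_1\ \text{ and }\ G=t_2^2+c_2\ \text{ have a nonempty common zero set of codimension two in }X.\tag{5}$$

**Part 1.** We use the standard structure of LRS. Given finitely many of them, there is $D$ such that, on each class $n=Dk+i$ and for large $k$, they lie in a ring
$$R=\mathbb C[k][\gamma^k:\gamma\in\Gamma],$$
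where $\Gamma\subset\mathbb C^\times$ is finitely generated and torsion-free. This is a Laurent polynomial ring over $\mathbb C[k]$. So it is a domain, and its units are the sequences $c\gamma^k$. By the Skolem–Mahler–Lech theorem, a nonzero element of $R$ has finitely many zeros.

(iii)⇒(ii). Pell sequences are covered by Theorem A. By [BGW], $f(p(u))$ agrees with a quasi-polynomial in $u$ for $u$ above some threshold. An integer LRS $u_k$ is eventually periodic modulo any integer, and each set $\{k:u_k=c\}$ is eventually periodic. So $f(p(u_k))$ is an LRS.

(ii)⇒(i) is trivial.

(i)⇒(iii). The coordinates of $a$ are in $\mathcal C$, so they are LRS. Pass to a class on which they lie in a ring $R$ as above. The Zariski closure $C$ of the tail of this subsequence is the closure of the image of $X=\operatorname{Spec}R$.

Suppose $\dim C\ge2$, and choose $F,G$ as in (5). The five functions of Lemma 6 give LRS. On a subprogression they lie in a ring $R_1\supseteq R$ of the same kind, so (4) holds in $R_1$. A group algebra is free over the algebra of a subgroup, so $R_1$ is free over $R$. Hence (5) persists in $\operatorname{Spec}R_1$, a contradiction.

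So $C$ is a point, in which case we are done, or a curve as in Lemma 1. Each point of that curve is visited only finitely often. By Lemma 1 and (3), the positive and negative parts of every element of $\mathbb Q[\widetilde C]$ give LRS.

In case (a), the positive and negative parts of $\tau$ have product zero. On each class of a finer progression they lie in a domain, so one of them vanishes. This gives the form $p(u_k)$ with $u=\pm\tau\ge0$.

In case (b), both $z$ and $1/z$ give LRS. On finer classes $z$ is therefore a unit $c\gamma^k$. Its values lie in finitely many cosets of $\varepsilon^{\mathbb Z}$, so a power of $\gamma$ lies in $\varepsilon^{\mathbb Z}$. One more subdivision gives Pell sequences.

**Part 2.** Consider a curve isomorphic to the affine line and having infinitely many integer points. Its parameter $\tau$ is a polynomial in $t$. Applying [BGW] to $\tau$ and to $-\tau$ proves sufficiency.

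Conversely, suppose every polytope count is piecewise polynomial on $\Omega$. Let $C$ be an irreducible component of the Zariski closure of $\Omega$, of positive dimension. In any finite partition of $\Omega\cap C$, some piece is dense in $C$. So any finitely many elements of $\mathcal C$ agree with polynomials on a common dense subset of $C$. If $\dim C\ge2$, then (4) holds in $\mathbb C[C]$, contradicting (5).

Thus $\dim C=1$. By Lemma 1 and (3), every element of $\mathbb Q[\widetilde C]$ agrees with a polynomial at infinitely many points. Hence $C=\widetilde C$. It remains to exclude case (b).

In that case, after rescaling or inverting $z$, infinitely many points of $\Omega$ have $z=\varepsilon^{2m}$ with $m>0$. Write $z=X+Y\varepsilon$ with $X,Y\in\mathbb Q[C]$. At these points $1-X$ and $Y$ are positive integers. Their gcd is given by an element of $\mathcal C$, as in Lemma 6. It is the largest integer that divides, in $\mathbb Z[\varepsilon]$, the number
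$$\varepsilon^{2m}-1=\varepsilon^m(\varepsilon-\varepsilon^{-1})\cdot\frac{\varepsilon^m-\varepsilon^{-m}}{\varepsilon-\varepsilon^{-1}}.$$
The last factor is an integer and $\varepsilon^m$ is a unit. So the gcd is a nonzero constant times $\varepsilon^m-\varepsilon^{-m}$. This cannot equal a Laurent polynomial in $\varepsilon^{2m}$ for infinitely many $m$. ∎

## 6. Proof of Theorem C

The entries of $M^{Dk+i}$ are linear in those of $(M^D)^k$. The entries of $(M^D)^n$ are polynomial in those of $M^n$. So all four conditions are unchanged when we replace $M$ by a power. We may therefore assume:

- the nonzero eigenvalues and their absolute values generate a torsion-free group, so real eigenvalues are nonnegative;
- the eigenvalue $0$ has no nontrivial Jordan block;
- $M^2\equiv M\pmod2$.

Let $\Gamma$ be the group generated by the nonzero eigenvalues. We will use that every rational sequence annihilated by the minimal polynomial of $M$ is a rational linear form in the entries of $M^n$.

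### 6.1 The decidable cases

If $\Gamma=1$, then $M^n$ is polynomial in $n\ge1$.

Suppose next that $M$ is diagonalizable over $\mathbb R$ and $\Gamma=\gamma^{\mathbb Z}$ with $\gamma>1$. The Galois group preserves $\Gamma$, and a nonzero power of $\gamma$ is an algebraic integer. So $\gamma$ is an integer or a quadratic unit of norm $1$. Accordingly $M^n$, for $n\ge1$, is a polynomial in the integer $\gamma^n$ or a Pell sequence.

These are the matrices of condition 2. Conditions 1 and 3 follow, the latter by Theorem B. Condition 4 follows from Theorem A(3) in the Pell case.

In the other two cases we have a one-parameter sentence $\Phi(u)$, with $u=n$ or $u=\gamma^n$. Search for $u_0,D$ such that $\Phi(u)\Leftrightarrow\Phi(u+D)$ for all $u\ge u_0$. Each test is decidable, and the search ends [BGW, MS]. Only finitely many values of $n$ then need checking.

Three cases remain:

- **I.** Some eigenvalue is not real.
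- **II.** All eigenvalues are real, $\Gamma\ne1$, and $M$ is not diagonalizable.
- **III.** All eigenvalues are real and $\Gamma$ has rank at least two.

In case I, $\Gamma$ contains an element $\lambda/\bar\lambda$ of infinite order and modulus $1$. By Kronecker's theorem it also contains an element of modulus different from $1$, so its rank is at least two. In case II, the field generated over $\mathbb C$ by the entries contains $n$ and some $\lambda^n$ with $\lambda>1$.

In all three cases, condition 1 therefore fails, and so does condition 3 by Theorem B. It remains to prove undecidability. In cases I and II we use only systems of inequalities, which gives the last sentence of Theorem C. There we reduce from Hilbert's tenth problem, which is undecidable over $\mathbb Z$ and over $\mathbb N$ [Ma].

We need the Hankel determinants
$$h_j(n)=\det\big(\operatorname{tr}M^{n+a+b}\big)_{0\le a,b<j}=\sum_{|I|=j}c_I\prod_{\lambda\in I}\lambda^n\qquad(n\ge1),\tag{6}$$
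where $I$ ranges over sets of distinct nonzero eigenvalues. By Cauchy–Binet, $c_I$ is a product of multiplicities times a squared Vandermonde determinant, so $c_I\ne0$. Both $h_j(n)$ and $h_j(n+1)$ are polynomials in the entries of $M^n$.

### 6.2 Case I

**A rational function with dense values.** Let $\rho$ be the modulus of a nonreal eigenvalue. Suppose there are $j-1$ distinct eigenvalues of larger modulus, with product $\Lambda>0$. By (6),
$$h_j(n)=(\Lambda\rho)^n\big(g(\omega^n)+o(1)\big),\qquad \omega=(\lambda/\rho)_{|\lambda|=\rho},\qquad g(z)=\sum c_\lambda z_\lambda,$$
with all $c_\lambda\ne0$.

The closure of $\{\omega^n\}$ is a connected compact torus, because the coordinates of $\omega$ generate a torsion-free group. On this torus $g$ is real-valued, and the $z_\lambda$ are distinct characters. There are at least two of them, so $g(\omega z)/g(z)$ is not constant. By analyticity, it takes every value in some interval.

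Hence the limit points of $h_j(n+1)/h_j(n)$ include an open interval. Choose a rational $c$ in it and put $\xi=(h_j(n+1)/h_j(n)-c)^{-1}$. The values of $\xi$ are dense in a half-line $(\xi_0,\infty)$.

**The reduction.** Take a system of equations of the forms $a_ia_j=a_l$, $a_i+a_j=a_l$ and $a_i=1$, in integer unknowns $a_1,\dots,a_k$. Add an unknown $a_0$. Define linear forms in $x,y_0,\dots,y_k$ by
$$\ell_0=\xi x,\qquad \ell_{i+1}=\xi^3(\ell_i-y_i).$$
Impose
$$\xi\ge3,\qquad |\ell_i(1,a)-a_i|\le\xi^{-2}\quad(0\le i\le k),\qquad|a_j|\le\xi\quad(1\le j\le k).\tag{7}$$
Given (7), integers $x,y_0,\dots,y_k$ with $|x|\le\xi$ satisfy
$$|\ell_i(x,y)-y_i|\le\xi^{-1}\quad(0\le i\le k)\tag{8}$$
if and only if $y=xa$. Sufficiency follows from linearity. For necessity, suppose $y_j=xa_j$ for all $j<i$. Then $\ell_i(x,y)=x\ell_i(1,a)$ is within $1/3$ of both $y_i$ and $xa_i$, so these integers are equal.

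Using one copy of (8) for each $x=a_j$, $1\le j\le k$, we replace every product $a_ia_j$ by a new variable. Write $\xi=F/G$ with $G$ a square, add $G\ge1$, and clear denominators. The result is a linear system. If it has a solution for some $n$, then the original equations have one.

Conversely, take a solution $a_1,\dots,a_k$ and a large integer $a_0$. The equation $\xi=\sum_{i=0}^ka_i\xi^{-3i}$ has a real root in $(a_0-1,a_0+1)$. At that root,
$$\ell_i(1,a)-a_i=\sum_{j>i}a_j\xi^{-3(j-i)}=O(\xi^{-3}).$$
So (7) holds strictly there, and hence on an open interval. Some $\xi(n)$ lies in that interval, and the linear system is solvable for that $n$.

### 6.3 Case II

Let $\lambda\neq0$ have a nontrivial Jordan block, and let $w_n>0$ be the sum of the $n$-th powers of its conjugates. Both $w_n$ and $nw_n$ are linear forms in the entries of $M^n$. So we may use $n$ as a coefficient, and we require $n\ge2$.

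The parity of $\operatorname{tr}M^n$ is constant for $n\ge1$. Let $v=v_n$ be $\operatorname{tr}M^n$ or $\operatorname{tr}M^n+1$, whichever is odd. Then $v_n\to\infty$.

**Products of residues are linear.** Let $P(x_1,\dots,x_m)$ be an integer polynomial of degree $D\ge1$. Introduce symbols $a,b_1,\dots,b_{m+1}$, and put
$$L_a=a-v,\qquad L_{b_j}=v^jb_j-1.$$
For each nonempty multiset $I$ of at most $2D$ symbols, introduce a variable $Z_I$ with $0\le Z_I<n^{|I|}$. Expand $\prod_{s\in I}L_s$, and replace each nonconstant monomial in the symbols by its $Z$-variable. Require the result to be divisible by $n^{|I|}$. With one more variable for the quotient, this is a linear equation over $\mathbb Z[n,v]$.

Identify each symbol with its own $Z$-variable. The conditions with $|I|=1$ say that $a\equiv v$ and $v^jb_j\equiv1\pmod n$. In particular $v$ is a unit modulo $n$.

The remaining conditions then hold exactly when $Z_I=\prod_{s\in I}s$ for all $I$. Indeed, the true products lie in the stated ranges and satisfy the congruences. The coefficient of $Z_I$ in its own congruence is a power of $v$, so uniqueness follows by induction on $|I|$.

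The numbers
$$x_j=(ab_{j+1}-b_j)/n\qquad(1\le j\le m)$$
are automatically nonnegative integers. The equation $n^DP(x)=0$ is linear in the $Z_I$, and we add it to the system. If the system is solvable for some $n$, then $P$ has a zero in $\mathbb N^m$.

**Every zero is found.** Suppose $P(x)=0$ with $x\in\mathbb N^m$. Choose $k=2^e$ such that $A=v_k$ exceeds $1$ and every $x_j$.

Repeatedly squaring $M^2\equiv M\pmod 2$ shows that $M^k$ is idempotent modulo $k$. Also $\operatorname{tr}N^\ell\equiv\operatorname{tr}N\pmod\ell$ for every integer matrix $N$ and prime $\ell$. Therefore
$$v_{k\ell}\equiv A\pmod{k\ell}\qquad\text{for every odd prime }\ell.$$

Put $x_0=1$ and $u_j=\sum_{i<j}x_iA^i$. The number $ku_{m+1}$ is prime to $A$. By Dirichlet's theorem there is a prime $\ell>A$ such that $n=k\ell$ satisfies $nu_{m+1}\equiv-1\pmod{A^{m+1}}$. Set
$$a=A,\qquad b_j=(nu_j+1)/A^j.$$
These are integers in $[0,n)$ with $a\equiv v$ and $v^jb_j\equiv1\pmod n$. Moreover $ab_{j+1}-b_j=nx_j$. So the system is solvable.

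### 6.4 Case III

Write $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to $\mathbb Z$. Let $p_k/q_k$ be the convergents of a real number $\xi$, and put $\theta_k=|q_k\xi-p_k|$. We use these standard facts:

- $\theta_k$ decreases strictly, $\theta_{k+2}\le\theta_k/2$, and $q_{k+1}\theta_k\le1$;
- $\|x\xi\|\ge\theta_{k-1}$ for $0<x<q_k$;
- $\{q_k\xi\}=\theta_k$ for even $k$.

Call $q_k$ *admissible* if $k\ge2$ is even and $\theta_k>0$. For an integer $c\ge0$, call an integer $y\in[0,c]$ a *record* if $\{(c-y)\xi\}<\{(c-y_1)\xi\}$ for all integers $0\le y_1<y$. Let $X(c)$ be the finite set of differences of consecutive records. We call $c$ a *code* for it. If $\xi$ is a rational function of the parameters, then "$x\in X(c)$" is a formula, since it only compares remainders modulo the denominator.

**Lemma 7.** *Every finite set of admissible numbers equals $X(c)$, where $c$ is its sum.*

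*Proof.* Let $q_k$ be admissible and $0<x<q_k$. Then $\{x\xi\}\ge\theta_{k-1}>\theta_k$, and so $\{x\xi\}-\theta_k=\{(x-q_k)\xi\}\ge\theta_{k-1}$. Thus $\{x\xi\}>2\theta_k$.

Let the set be $x_1<\dots<x_N$, with partial sums $c_0=0,\dots,c_N=c$. For $i<N$ we have
$$e_i:=\{(c-c_i)\xi\}=\sum_{j>i}\{x_j\xi\}\le2\{x_{i+1}\xi\}<1.$$
The $e_i$ decrease strictly to $e_N=0$. If $y=c_i+x$ with $0<x<x_{i+1}$, then $\{x\xi\}>e_i$. Hence $\{(c-y)\xi\}=1+e_i-\{x\xi\}>e_i$. So the records are exactly the $c_i$. ∎

**Lemma 8.** *In case III there are a rational function $\xi$ of the entries and a number $\delta>0$ with the following property. For each $s\in(0,\delta)$, the number $\xi(n)$ has an admissible denominator of size $e^{sn+o(n)}$.*

*Proof.* It suffices to show that, for every $\eta>0$ and all large $n$,
$$x\,\|x\xi(n)\|\ge e^{-\eta n}\qquad(1\le x\le e^{\delta n}).\tag{9}$$
For then $\theta_k>0$ and $q_{k+1}\le e^{\eta n}q_k$ as long as $q_k\le e^{\delta n}$.

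Suppose some eigenvalue $\lambda$ is irrational. Take it largest among its conjugates, and let $w_n$ be the sum of their $n$-th powers. Then $\xi=w_{n+1}/w_n=\lambda+O(e^{-\kappa n})$ for some $\kappa>0$. Roth's theorem gives $x\|x\lambda\|\gg_\nu x^{-\nu}$ for every $\nu>0$. This yields (9) with $\delta=\kappa/3$.

Otherwise $\Gamma\subset\mathbb Q_{>0}$. Being dense in $\mathbb R_{>0}$, it contains a reduced fraction $a/b\in(1,2)$. Take $\xi=(a/b)^n$ and $\delta=\frac12\log b$. We use Ridout's $p$-adic form of Roth's theorem [BG, Chapter 6]. It implies that, for every $\nu>0$ and all distinct positive integers $U,V$,
$$|U-V|\,U^*V^*\gg_\nu U^{1-\nu},$$
where $U^*$ is the largest divisor of $U$ prime to $ab$. Take $U=xa^n$ and $V=yb^n$, with $y$ the integer nearest to $x\xi$. They are distinct because $x<b^n$. Since $U^*\le x$ and $V^*\le y\le2x\xi$, we obtain $x\|x\xi\|\gg_\nu(xa^n)^{-\nu}$. This gives (9). ∎

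By (6), $h_j(n)$ is asymptotic to a positive constant times the $n$-th power of the product of the $j$ largest distinct eigenvalues. So for each $\gamma\in\Gamma$, some rational function of the entries is asymptotic to a positive multiple of $\gamma^n$.

The group $\log\Gamma$ is dense in $\mathbb R$, so it is generated by its elements in $(0,\delta/2)$. Choose two such elements $\alpha,\beta$ with irrational ratio. Choose rational functions $\rho,\sigma$ with $\rho(n)=e^{\alpha n+O(1)}$ and $\sigma(n)=e^{\beta n+O(1)}$.

**Defining all finite graphs.** Fix a directed graph on $\{0,\dots,L-1\}$, with loops allowed. Choose $s_0,\dots,s_{L-1}\in(0,\alpha+\beta)$ with $s_i\equiv s_0+i\alpha\pmod{\alpha+\beta}$. They are distinct, and $s_{i+1}-s_i\in\{\alpha,-\beta\}$. Choose $\eta>0$ so that the intervals $[s_i,s_i+3L\eta]$ are disjoint and lie in $(0,\delta)$.

For large $n$, Lemma 8 gives admissible numbers
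$$x_{ij}=\exp\big((s_i+(i+2j)\eta)n+o(n)\big),\qquad0\le i,j<L.$$
Let $X$ be their set. By Lemma 7, every subset of $X$ has a code. Fix codes for six sets:

- $X$ itself;
- $X^+=\{x_{ij}:s_{i+1}-s_i=\alpha\}$;
- $X^-=\{x_{ij}:s_{i+1}-s_i=-\beta\}$;
- $X^0=\{x_{i0}\}$;
- $\Delta=\{x_{ii}\}$;
- $E=\{x_{ij}:i\to j\}$.

Two points $x\le y$ of $X$ have the same first index exactly when $(x,y]$ contains no point of $X^0$.

Link each $x\in X^+$ to the least point of $X$ above $\rho x$. Link each $x\in X^-$ to the least point of $X$ above $x/\sigma$. For $x=x_{ij}$, this threshold has exponent $s_{i+1}+(i+2j)\eta$. So for large $n$ the links are exactly $x_{ij}\to x_{i+1,j}$. Hence two points have the same second index exactly when no coded set separates them without separating the two ends of some link.

Join $x\in\Delta$ to $y\in\Delta$ when some point of $E$ shares its first index with $x$ and its second index with $y$. This recovers the given graph. The defining formulas do not depend on $L$ or on the graph.

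Given a first-order sentence $\psi$ about one binary relation, form the following sentence: the denominators of $\xi,\rho,1/\sigma$ are nonzero, and there are six codes for which $\Delta$ is nonempty and the relation defined above satisfies $\psi$. Coded sets are always finite. So this sentence holds for some $n$ if and only if $\psi$ has a finite model. That question is undecidable by Trakhtenbrot's theorem [EF]. This completes the proof of Theorem C. ∎

## 7. Concluding remarks

**Quantifiers must be excluded in Theorem A(2).** Take the parameters $(F_{2n},F_{2n+1})$ and put $\xi=F_{2n+10}/F_{2n+11}$. The $n$ admissible numbers $F_3,F_5,\dots,F_{2n+1}$ form a definable ordered set. They are the best approximation denominators $x\in[2,F_{2n+1}]$ with $\{x\xi\}<1/2$.

By Lemma 7, we can quantify over subsets of this set, and count them through their least codes. Every regular language is definable in monadic second-order logic, by the Büchi–Elgot–Trakhtenbrot theorem [EF]. So the number of words of length $n\ge1$ in any regular language is a count along this sequence. For example, $2^n$ is one.

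**An open case.** In case III, for example with coefficients in $\mathbb Z[2^n,3^n]$, our undecidability proof uses alternating quantifiers. We do not know whether plain systems of inequalities are undecidable there.
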